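\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\ft}{\mathfrak{t}}

\title{The Hopf conjecture with $T^3$-symmetry\\ via a single circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nienhaus and Wulle that an effective
isometric $3$-torus action forces a closed, even-dimensional, positively curved
manifold to have positive Euler characteristic. We also recover the possible
rational cohomology rings of its fixed point components.
\end{abstract}

\section{Introduction}

Hopf's conjecture predicts that positive sectional curvature on a closed manifold
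of even dimension implies positive Euler characteristic. A counterexample on
$S^3\times S^3$ has recently been announced \cite{GFL26}, but the prediction is
correct when there is enough symmetry. This note simplifies the proof of the
following result of Nienhaus and Wulle \cite{NW26}.

\begin{maintheorem}\label{main:hopf}
If $T^3$ acts effectively and isometrically on a closed, even-dimensional,
positively curved manifold $M$, then $\chi(M)>0$.
\end{maintheorem}

As in their work, the theorem comes from a description of the fixed point set.

\begin{maintheorem}\label{main:fix}
Let $T^3$ act effectively and isometrically on a closed, oriented, positively
curved manifold, and let $F$ be a fixed point component of dimension $f$. If $f$
is even, then $F$ has the rational cohomology ring of
\[
S^f,\qquad \cp^{f/2},\qquad \hp^{f/4}\qquad\text{or}\qquad
S^2\times\hp^{(f-2)/4}.
\]
If $f$ is odd, it has that of $S^f$ or $S^3\times\hp^{(f-3)/4}$.
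\end{maintheorem}

For even $f$, the only case relevant to Theorem \ref{main:hopf}, this is exactly
the classification in \cite{NW26}. That paper states its list with no parity
assumption and without $S^3\times\hp^{(f-3)/4}$. We do not exclude this
odd-dimensional ring, and Appendix \ref{app:odd} explains why the argument of
\cite{NW26} does not exclude it either. We do not treat the extension to
orbifolds.

Earlier results needed larger tori. The rank grows linearly with the dimension
in \cite{PS02} and in \cite{Wil03}, where Wilking introduced the Connectedness
Lemma. Kennard \cite{Ken13} reached a logarithmic bound in dimensions divisible
by four, using Steenrod operations to obtain $4$-periodic cohomology. The first
bound independent of the dimension was rank five, due to Kennard, Wiemeler and
Wilking \cite{KWW21}, and Nienhaus \cite{Nie22} lowered it to four.

The proof in \cite{NW26} begins by writing $F$ as a transverse intersection of
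two totally geodesic submanifolds $N$ and $P$, with $\dim N\le\dim P$, on which a
$2$-torus acts. It continues in $T^2$-equivariant cohomology. Our observation is
that one should discard the $2$-torus and keep only the circle that fixes the
\emph{larger} submanifold $P$. This proves a statement with a weaker hypothesis.

\begin{maintheorem}\label{main:circle}
Let a circle $S$ act isometrically on a closed positively curved manifold $M$,
and let $P\ne M$ be a fixed point component. Let $N\subset M$ be a closed,
orientable, $S$-invariant, totally geodesic submanifold with $\dim N\le\dim P$.
If $N$ and $P$ are transverse along a component $F$ of $N\cap P$, then $F$ has
one of the rational cohomology rings in Theorem \ref{main:fix}.
\end{maintheorem}

Here is why this circle helps. Let $\nu$ be the normal bundle of $N$. Both proofs
extend $p_1(\nu|_F)$ to an equivariant class on $N$ and evaluate the extension at
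another fixed point. For the $2$-torus, the extension differs from the
equivariant Pontryagin class by correction terms. To handle them, \cite{NW26}
puts a complex structure on $\nu$, splits $\nu|_F$ into weight bundles, lifts
their Chern classes, and analyses which lifts are zero divisors. The circle $S$
acts trivially on $\nu|_F$, so there are no correction terms and all of these
steps disappear. Moreover, the vanishing of odd cohomology, which is all that
Theorem \ref{main:hopf} needs, then follows from one equation (Lemma
\ref{lem:odd}), without first establishing periodicity.

\subsection*{Attribution}
The reduction below is that of \cite{NW26}, which follows \cite{KWW21}. The
Sylvester--Gallai theorem was applied to torus weights already by Skjelbred
\cite{Skj78}. Three further ideas are taken from \cite{NW26}: lifting classes
from $F$ to $N$, detecting them on a second fixed point component by
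localization, and combining $p_1$ with Frankel's theorem. The final listing of
rings parallels \cite[Proposition 1.5]{KWW21}. What is new is the passage to one
circle and the shorter argument it permits. No result of these papers is assumed.

\section{Fixed point components}

Manifolds and submanifolds are connected, cohomology is rational, and a point
counts as $\cp^0$. Recall that a fixed point component of an isometric torus
action on a closed manifold is closed, totally geodesic and of even codimension.
It is orientable if the ambient manifold is, and its tangent spaces are the fixed
subspaces of the isotropy representations.

\medskip\noindent
\textbf{Reduction.} \emph{Theorem \ref{main:circle} implies Theorem
\ref{main:fix}.}

\begin{proof}
Fix $q\in F$. Since the action is effective, the nonzero weights at $q$ span
$\ft^*$, where $\ft$ is the Lie algebra of $T^3$. They therefore define a finite,
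non-collinear subset of the real projective plane $\mathbb P(\ft^*)$. The
Sylvester--Gallai theorem (see \cite{BM90}) says that some line contains exactly
two points of such a set. So there are independent weights $\alpha,\beta$ such
that every weight in their span is a multiple of $\alpha$ or of $\beta$. Let
$V_\alpha$ and $V_\beta$ be the sums of the weight spaces belonging to nonzero
multiples of $\alpha$ and $\beta$, named so that $\dim V_\alpha\le\dim V_\beta$.

Consider the subtori with Lie algebras $\ker\alpha\cap\ker\beta$, $\ker\alpha$
and $\ker\beta$, and let $M'$, $N$ and $P$ be their fixed point components
through $q$. These are closed, orientable, invariant and totally geodesic, with
\[
T_qM'=T_qF\oplus V_\alpha\oplus V_\beta,\qquad
T_qN=T_qF\oplus V_\alpha,\qquad T_qP=T_qF\oplus V_\beta .
\]
The last two subtori generate $T^3$, so $F$ is a component of $N\cap P$. By
counting dimensions, $N$ and $P$ are transverse in $M'$ along $F$. Choose a circle
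$S\subset T^3$ whose Lie algebra lies in $\ker\beta$ but not in $\ker\alpha$. It
fixes $P$, and its fixed subspace in $T_qM'$ is $T_qP$. Hence $P\neq M'$ is a
fixed point component of $S$ in $M'$, and Theorem \ref{main:circle} applies to
$M'$.
\end{proof}

\subsection{Preliminaries: positive curvature}

Let $N,P$ be closed totally geodesic submanifolds of a closed positively curved
manifold $M^n$, with $\dim N\le \dim P$, and put $d=\dim N+\dim P-n$. We use
three standard facts.

\begin{itemize}
\item \emph{Frankel's theorem} \cite{Fra61}. If $d\ge0$, then
$N\cap P\ne\emptyset$.
\item \emph{The Connectedness Lemma} \cite[Theorem 2.1]{Wil03}. If $d\geq 0$, the
inclusion $N\cap P\to N$ is $d$-connected. In particular $H^i(N,N\cap P)=0$ for
$i\le d$, and $N\cap P$ is connected if $d\ge1$.
\item \emph{The Bonnet--Myers theorem.} If $\dim N\ne1$, then $H^1(N)=0$.
\end{itemize}

\subsection{Preliminaries: equivariant cohomology}

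For a space $X$ with an action of the circle $S$, put
$H_S^*(X)=H^*(ES\times_SX)$. If the action is trivial, this is $H^*(X)[t]$ with
$\deg t=2$.

An equivariant real vector bundle $E\to X$ has a natural class
$p_1^S(E)=p_1(ES\times_SE)\in H^4_S(X)$. If $S$ acts trivially on the total space
$E$, then $ES\times_SE=BS\times E$, so $p_1^S(E)=p_1(E)$. If $X$ is a point, then
$E$ is the sum of a trivial representation and of planes rotated with speeds
$l_j\neq0$, and
\begin{equation}\label{eq:squares}
p_1^S(E)=\Big(\sum_j l_j^2\Big)\,t^2 .
\end{equation}

Finally, let $S$ act smoothly on a closed oriented manifold $N$, and let
$\omega\in H^i_S(N)$ with $i<\dim N$. The localization formula
\cite{BV82}, \cite[(3.8)]{AB84} gives
\begin{equation}\label{eq:loc}
\sum_{C}\int_C\frac{\omega|_C}{e_C}=0\qquad\text{in }\Q[t,t^{-1}].
\end{equation}
Here $C$ runs over the fixed point components, and $e_C$ is the equivariant Euler
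class of the normal bundle of $C$ in $N$. Modulo $H^{>0}(C)[t]$, the class $e_C$
is a nonzero multiple of a power of $t$, so it is invertible in
$H^*(C)[t,t^{-1}]$.

\subsection{Proof of the theorems}

We work in the setting of Theorem \ref{main:circle}. Put $n=\dim M$ and
$f=\dim F$. Transversality gives $f=\dim N+\dim P-n<\dim N$. A connected set of
fixed points that meets $P$ lies in $P$, so $F$ is a fixed point component of $S$
in $N$. In particular $F$ is orientable. Let $[F]\in H^f(F)$ be a class with
integral $1$.

If $F$ is a point or a rational homology sphere, there is nothing to prove.
\emph{We therefore assume that $H^i(F)\ne0$ for some $0<i<f$.} Then
$H^1(F)=H^{f-1}(F)=0$ by Bonnet--Myers and Poincar\'e duality, so $f\ge4$. The
Connectedness Lemma gives
\begin{equation}\label{eq:conn}
N\cap P=F\qquad\text{and}\qquad H^i(N,F)=0\quad\text{for }i\le f.
\end{equation}
Let $\nu$ be the normal bundle of $N$ in $M$, and put $p=p_1(\nu|_F)\in H^4(F)$.

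\begin{lemma}\label{lem:p1}
The class $p_1^S(\nu)\in H^4_S(N)$ restricts to $p$ on $F$, and to a nonzero
class at every fixed point $q\in N\setminus F$.
\end{lemma}

\begin{proof}
By transversality, $\nu|_F$ is an equivariant quotient of $TP|_F$. So $S$ acts
trivially on it, which gives the first claim.

If the class vanishes at $q$, then $S$ acts trivially on $\nu_q$ by
\eqref{eq:squares}. The fixed point component of $S$ in $M$ through $q$ then has
dimension at least $n-\dim N\ge n-\dim P$. By Frankel's theorem it meets $P$, and
hence equals $P$. Thus $q\in N\cap P=F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:phi}
There are a fixed point component $C$ of $S$ in $N$ and linear maps
\[
\phi\colon H^i(F)\longrightarrow
H^i(C)\oplus H^{i-2}(C)\oplus H^{i-4}(C)\oplus\cdots,\qquad 0\le i\le f,
\]
with the following properties.
\begin{enumerate}
\item[\rm(a)] $\phi(xy)=\phi(x)\phi(y)$ whenever $\deg x+\deg y\le f$.
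\item[\rm(b)] Each of the maps $\phi$ is injective.
\item[\rm(c)] $\phi(p)$ is invertible in the ring $H^*(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:conn} and the Serre spectral sequence over $BS$, we have
$H_S^i(N,F)=0$ for $i\le f$. So the restriction $H^i_S(N)\to H^i_S(F)$ is
bijective for $i<f$ and injective for $i=f$. By our assumption and Poincar\'e
duality, $[F]$ is a product of two classes of lower degree, so it too lies in the
image. Thus for $i\le f$, every $x\in H^i(F)\subset H^i_S(F)$ has a unique
extension $\overline x\in H^i_S(N)$. By uniqueness, extension is linear, and it
is multiplicative in total degree at most $f$.

Apply \eqref{eq:loc} to $\omega=\overline{[F]}$, which has degree $f<\dim N$. The
term $\int_F[F]/e_F$ is a nonzero multiple of a power of $t$. Hence
$\omega|_C\ne0$ for some component $C\ne F$. Define $\phi(x)$ by restricting
$\overline x$ to $C$ and setting $t=1$. This map has the stated target and
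satisfies (a). Also $\phi([F])\ne0$, because $\omega|_C$ is nonzero and
homogeneous.

Every nonzero $x\in H^i(F)$ divides $[F]$ by Poincar\'e duality, so (b) follows
from (a). Finally, Lemma \ref{lem:p1} shows that $\overline p=p_1^S(\nu)$ and
that $\phi(p)$ has a nonzero component in $H^0(C)$. This proves (c).
\end{proof}

Write $f=4k+r$ with $0\le r\le3$. By (a) and (c) we have $p^k\ne0$, so
Poincar\'e duality provides a class $z\in H^r(F)$ with $p^kz=[F]$.

\begin{lemma}\label{lem:odd}
If $f$ is even, then $H^{\mathrm{odd}}(F)=0$.
\end{lemma}

\begin{proof}
Otherwise $[F]=xy$ with $x$ of odd degree, and therefore
\[
\phi(z)=\phi(p)^{-k}\phi(x)\phi(y).
\]
Since $\dim C\equiv\dim N\equiv f\pmod 2$, the dimension of $C$ is even, so
$H^1(C)=0$. Thus $\phi(x)$, and with it the right side, lies in the ideal
$H^{\ge3}(C)$. The left side is a nonzero element of $H^{\le2}(C)$, because
$r\le2$. This is a contradiction.
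\end{proof}

This is already enough for Theorem \ref{main:hopf}. The ring structure takes one
more step.

\begin{cor}
Theorem \ref{main:circle}, and hence Theorem \ref{main:fix}, is true.
\end{cor}

\begin{proof}
Abbreviate $H^i=H^i(F)$ and $b_i=\dim H^i$. Call $v\in H^d$ a \emph{unit} if
$\phi(v)$ is invertible. By (a) and (b), multiplication by a unit $v$ is
injective from $H^i$ to $H^{i+d}$ for $0\le i\le f-d$. It is then bijective,
since
\[
b_i\le b_{i+d}=b_{f-i-d}\le b_{f-i}=b_i .
\]
If $H^2$ contains a unit, this and $H^1=0$ give the ring of $\cp^{f/2}$.

Suppose it does not. The class $p$ is a unit, so $H^4=\Q p$ and $b_i$ depends
only on $i$ modulo $4$ for $0\le i\le f$. A nonzero product of two classes in
$H^2$ would be a unit, and so would its factors. Hence $H^2\cdot H^2=0$. Also
$b_r=b_f=1$, so $r\ne1$ and $z$ spans $H^r$.
\begin{itemize}
\item If $r=0$, then $H^2\cdot H^{f-2}=p^{k-1}H^2\cdot H^2=0$, so $b_2=0$ by
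duality. With Lemma \ref{lem:odd}, this gives the ring of $\hp^k$.
\item If $r=2$, then $z^2=0$. With Lemma \ref{lem:odd}, this gives the ring of
$S^2\times\hp^k$.
\item If $r=3$, then $b_1=0$, $b_2=b_{f-1}=0$, and $z^2=0$ as $z$ has odd degree.
This gives the ring of $S^3\times\hp^k$.\qedhere
\end{itemize}
\end{proof}

\begin{cor}
Theorem \ref{main:hopf} is true.
\end{cor}

\begin{proof}
The action lifts to the orientation cover, so we may assume that $M$ is oriented.
The fixed point set is the zero set of a Killing field generating a dense
subgroup of $T^3$. It is nonempty, since every Killing field on a closed,
even-dimensional, positively curved manifold has a zero \cite{Ber66}. Its Euler
characteristic equals $\chi(M)$ \cite{Kob58}. Each component has even dimension,
hence no odd cohomology by Theorem \ref{main:fix}, and so contributes at least
$1$.
\end{proof}

\begin{appendices}
\section{Odd dimensions}\label{app:odd}

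The proof of \cite[Corollary 2.15]{NW26} shows that $f$ is not divisible by $4$
and continues with $f\equiv2\pmod4$, so it treats even $f$ only. The following
example shows that the case $f\equiv3\pmod 4$ needs further input.

For $k\ge1$, let $(\lambda,\mu)\in T^2$ act on $M=S^3\times\hp^{k+2}$, trivially
on the first factor and by
\[
[q_0:\dots:q_k:q':q'']\longmapsto[q_0:\dots:q_k:\lambda q':\mu q'']
\]
on the second. Put $N=\{q''=0\}$, $P=\{q'=0\}$ and $S=\{\mu=1\}$. Then $N$ and
$P$ have equal dimension and meet transversely in $F=S^3\times\hp^k$, where the
weights lie on two lines. The inclusion $F\to N$ is $(4k+3)$-connected, and
$4k+3=\dim F$. Apart from $P$, the only fixed point component of $S$ is a
$3$-sphere $C\subset N$. It satisfies $H^1(C)=0$ and $\dim C+\dim P<\dim M$.

Thus every consequence of positive curvature that is used after the reduction,
here or in \cite[Section 2]{NW26}, holds in this example, although $F$ is not a
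rational sphere. The example is only topological. We do not know whether this
ring occurs for a $T^3$-fixed point component in positive curvature.
\end{appendices}

\begin{thebibliography}{KWW21}

\bibitem[AB84]{AB84} M.~F. Atiyah and R.~Bott, \emph{The moment map and
equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[Ber66]{Ber66} M.~Berger, \emph{Trois remarques sur les vari\'et\'es
riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris \textbf{263} (1966),
A76--A78.

\bibitem[BV82]{BV82} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques
\'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R.
Acad. Sci. Paris \textbf{295} (1982), 539--541.

\bibitem[BM90]{BM90} P.~Borwein and W.~O.~J. Moser, \emph{A survey of Sylvester's
problem and its generalizations}, Aequationes Math. \textbf{40} (1990), 111--135.

\bibitem[Fra61]{Fra61} T.~Frankel, \emph{Manifolds with positive curvature},
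Pacific J. Math. \textbf{11} (1961), 165--174.

\bibitem[GFL26]{GFL26} S.~Guo, E.~X. Fang and J.~Lu, \emph{A metric with positive
sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem[Ken13]{Ken13} L.~Kennard, \emph{On the Hopf conjecture with symmetry},
Geom. Topol. \textbf{17} (2013), 563--593.

\bibitem[KWW21]{KWW21} L.~Kennard, M.~Wiemeler and B.~Wilking, \emph{Splitting of
torus representations and applications in the Grove symmetry program},
arXiv:2106.14723.

\bibitem[Kob58]{Kob58} S.~Kobayashi, \emph{Fixed points of isometries}, Nagoya
Math. J. \textbf{13} (1958), 63--68.

\bibitem[Nie22]{Nie22} J.~Nienhaus, \emph{An improved four-periodicity theorem
and a conjecture of Hopf with symmetry}, arXiv:2211.13151.

\bibitem[NW26]{NW26} J.~Nienhaus and D.~Wulle, \emph{The Hopf conjecture with
$T^3$-symmetry}, arXiv:2610.22173.

\bibitem[PS02]{PS02} T.~P\"uttmann and C.~Searle, \emph{The Hopf conjecture for
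manifolds with low cohomogeneity or high symmetry rank}, Proc. Amer. Math. Soc.
\textbf{130} (2002), 163--166.

\bibitem[Skj78]{Skj78} T.~Skjelbred, \emph{Combinatorial geometry and actions of
compact Lie groups}, Pacific J. Math. \textbf{79} (1978), no.~1.

\bibitem[Wil03]{Wil03} B.~Wilking, \emph{Torus actions on manifolds of positive
sectional curvature}, Acta Math. \textbf{191} (2003), 259--297.

\end{thebibliography}
\end{document}
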